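\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Last}{Last}

\title{Sampling Arborescences in Parallel by Eliminating Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Hu, Saberi, and Schild proved that a random arborescence of a weighted directed graph can be sampled in $\RNC$. We give a short proof of their theorem. The algorithm eliminates a quarter of the non-root vertices, recursively samples an arborescence of the Schur complement, expands its edges into short random walks, and keeps the last exit from each vertex. The output distribution is exact, and the expected parallel time on an $N$-bit input is $O(\log^3 N)$.

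Correctness follows from an elementary bijection. The proof needs no reduction to Eulerian graphs, no clustering, and no bound on cover times.
\end{abstract}

\section{Introduction}

An algorithm that counts combinatorial objects usually yields one that samples them: build the object one decision at a time, and use the counts to bias each decision \cite{JVV86}. Since every bias depends on the earlier decisions, this reduction does not preserve parallel running time. Arborescences are a basic test case. Their total weight is given by determinants \cite{Tut48}, so they can be counted in $\NC$ \cite{Csa76}. Anari, Hu, Saberi, and Schild \cite{AHSS21} showed that they can also be sampled in $\RNC$, that is, with random bits, polynomially many processors, and polylogarithmic time.

We give a simpler proof of that theorem, in the following form. Weights are rational numbers written in binary, and $N$ is the length of the input. Remark~\ref{rem:real} covers real weights.

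\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a directed graph with nonnegative edge weights $w$ and at least one arborescence of positive weight. A PRAM with $\poly(N)$ processors and fair random bits can sample an arborescence $T$ of $G$ exactly from the distribution
\[
\Pr[T]\propto\prod_{e\in T}w(e).
\]
The running time is $O(\log^3N)$, both in expectation and with probability $1-O(N2^{-N})$. The root may be left free or prescribed.
\end{theorem}

As in \cite{AHSS21}, the running time is random. This is unavoidable for an exact sampler, since a bounded number of fair bits cannot produce the probability $1/3$. Stopping at a deadline gives worst-case time $O(\log^3N)$ with exponentially small error in total variation.

\subsection{Related Work and Techniques}

Aldous \cite{Ald90}, Broder \cite{Bro89}, and Wilson \cite{Wil96} showed how to obtain random trees from random walks, and Teng \cite{Ten95} showed how to simulate polynomially many steps of a walk in $\RNC$. The difficulty is that with weights or directions these walks can be exponentially long. The proof in \cite{AHSS21} follows one such walk and skips most of its steps. It makes the graph Eulerian, builds a hierarchy of clusters from a family of cycles, and bounds the number of jumps needed to cover each cluster. It then assembles the relevant steps with two doubling procedures and a cache of precomputed samples.

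Later work gave approximate parallel samplers for wider classes of distributions, including determinantal point processes and directed Eulerian tours, by discretizing continuous diffusions \cite{AHLVXY23,ACV24}. Anari and Haqi \cite{AH26} approximately sample undirected spanning trees in polylogarithmically many rounds of the Broadcast Congested Clique, where local computation is free. These results do not give the exact sampler of Theorem~\ref{thm:main}.

Our proof never follows a long walk. Its main step, Theorem~\ref{thm:lift}, turns a random arborescence of any Schur complement into a random arborescence of the original graph. We have not seen this statement elsewhere, but it has close relatives. Durfee, Peebles, Peng, and Rao \cite{DPPR17} lift an undirected spanning tree from a Schur complement when the eliminated set is independent, as part of a sequential sampler. Cao \cite{Cao22} constructs a single loop-erased walk by erasing loops on increasing sets of vertices.

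The tools we use are known. Encoding walks by lists of exits, whose last entries form a tree, is the idea behind the BEST theorem \cite{AB51}; Hu, Lyons, and Tang \cite{HLT21} apply it to tree samplers. Our Lemma~\ref{lem:encode} adapts the Pr\"ufer-style bijection of Bidkhori and Kishore \cite{BK11} for spanning trees of line graphs. Lemma~\ref{lem:constant} splits exit lists into walks and leftover cycles, as Fredes and Marckert \cite{FM23} do in their proof of the Aldous--Broder theorem. Eliminating a large set from which the walk escapes quickly is a standard step in Laplacian solvers \cite{LPS15,PS22,SZ23}.

We use two results without proof: parallel linear algebra, and the matrix-tree theorem, which serves only to choose the root.

\subsection{Overview of the Algorithm}

Fix the root. We find a set $U$, containing at least a quarter of the other vertices, that the random walk leaves with probability at least $1/|V|$ in every step. We then recursively sample an arborescence of the Schur complement on $S=V\setminus U$. Each of its edges stands for a walk through $U$. We sample these walks, and also one walk from each vertex of $U$ to $S$. They all have polynomial expected length, so they can be generated in parallel. Finally, we list the walks from the leaves toward the root, and every vertex keeps the last edge by which it was left.

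Section~\ref{sec:lift} proves that the output has the right distribution for every $U$. Section~\ref{sec:eliminate} chooses $U$, and Section~\ref{sec:sampling} bounds the running time.

\section{Preliminaries}

\subsection{Graph Notation}

An edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$, and $n=|V|$. An \emph{arborescence} rooted at $r$ consists of one outgoing edge for each vertex of $V^\circ=V\setminus\{r\}$, with no directed cycle. Its weight is the product of its edge weights. We discard loops and edges of weight zero. We also merge parallel edges by adding their weights; if a merged edge is used, one of its copies is chosen at the end in proportion to its weight.

\begin{theorem}[Matrix-tree theorem \cite{Tut48}]\label{thm:tutte}
Let $\Delta(x,x)=\sum_{y\ne x}w(x,y)$ and $\Delta(x,y)=-w(x,y)$ for $x\neq y$. The total weight of the arborescences rooted at $r$ is the determinant of $\Delta$ with row and column $r$ deleted.
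\end{theorem}

A \emph{rooted graph} is a loopless digraph with positive weights and a root $r$ that is reachable from every vertex. We write $\mu_G$ for the distribution on its $r$-rooted arborescences that is proportional to weight.

\subsection{Random Walks and Schur Complements}

The random walk on a rooted graph moves from $x\in V^\circ$ to $y$ with probability $P(x,y)=w(x,y)/\sum_zw(x,z)$, and stops at $r$. For a collection $A$ of edges, let $p(A)$ be the product of their transition probabilities, with multiplicity. An arborescence has exactly one edge out of each vertex of $V^\circ$, so $\mu_G(T)\propto p(T)$.

\begin{definition}
Fix a partition $V=S\sqcup U$ with $r\in S$. An \emph{excursion} from $v\in V^\circ$ is a walk with at least one edge that starts at $v$, ends in $S$, and has all its intermediate vertices in $U$.
\end{definition}

The random walk reaches $r$ almost surely, so $p$ is a probability distribution on the excursions from $v$. A \emph{random excursion} is a sample from it. Let $Q(v,b)$ be the probability that a random excursion from $v$ ends at $b$. In block notation,
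\begin{equation}\label{eq:Q}
Q=P_{V^\circ,S}+P_{V^\circ,U}(I-P_{U,U})^{-1}P_{U,S}.
\end{equation}

\begin{definition}
The \emph{Schur complement} $G_S$ has vertex set $S$, root $r$, and an edge $(a,b)$ of weight $Q(a,b)$ whenever $a\notin\{b,r\}$ and $Q(a,b)>0$.
\end{definition}

This is again a rooted graph, as one sees by cutting a simple path to $r$ at its visits to $S$.

\subsection{Parallel Algorithms}

\begin{theorem}[\cite{Csa76,BCP83}]\label{thm:algebra}
The determinant of a rational matrix with $B$ bits in total, and its inverse if it exists, can be computed exactly in time $O(\log^2B)$ with $\poly(B)$ processors.
\end{theorem}

All our random choices are made by Teng's doubling method \cite{Ten95}. We prove a version that is exact with fair bits.

\begin{lemma}\label{lem:simulate}
Consider a Markov chain given by a rational matrix with $\poly(N)$ bits, stopped on reaching a target set. Suppose that every step changes the state, and that the expected number of steps from any state is at most $N^2$. Then its trajectory from a given state can be sampled exactly with $\poly(N)$ processors, in phases that take time $O(\log^2N)$ each. More than $j$ phases are needed with probability at most $2^{-jN}$.
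\end{lemma}

\begin{proof}
Put the probabilities over a common denominator $D$, and let $2^{\ell-1}<D\le2^\ell$. To take a step, draw a uniform integer in $[0,2^\ell)$. If it is less than $D$, use it to select a transition, and otherwise stay in place. Deleting the idle steps leaves an exact trajectory. The expected number of steps, idle ones included, is at most $2N^2$ from any state. By Markov's inequality the chain survives $4N^2$ steps with probability at most $1/2$, and hence $K=4N^3$ steps with probability at most $2^{-N}$.

In one phase, draw an independent step for every state and every time $t\le K$. This defines maps $g_1,\dots,g_K$ on the states, which fix the target states. Compute all the compositions $g_t\circ\dots\circ g_1$ by balanced binary trees, and apply them to the current state to get the next $K$ steps.
\end{proof}

\section{Reduction to the Schur Complement}\label{sec:lift}

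In this section $G$ is a rooted graph and $V=S\sqcup U$ is any partition with $r\in S$. Fix an ordering of $V$ for breaking ties.

\begin{definition}
A \emph{family} $\omega=(\omega_v)_{v\in V^\circ}$ consists of one excursion from each non-root vertex. Its \emph{skeleton} has an edge from each $v\in V^\circ$ to the end of $\omega_v$. The family is \emph{acyclic} if its skeleton is an arborescence. In that case, the \emph{height} of $v$ is the length of the longest skeleton path ending at $v$.

The \emph{transcript} of an acyclic family lists the edges of the excursions $\omega_v$, one excursion after another, by increasing height of $v$. We let $\Last(\omega)$ consist of the last edge of the transcript with tail $v$, for each $v\in V^\circ$.
\end{definition}

For example, let $S=\{a,b,r\}$ and $U=\{u\}$. The excursions $u\to a$, $\;a\to u\to b$, and $b\to u\to r$ have skeleton $u\to a\to b\to r$. They appear in the transcript in this order, and $\Last(\omega)=\{(a,u),(b,u),(u,r)\}$.

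\begin{theorem}\label{thm:lift}
Let $\omega$ be a family of independent random excursions, conditioned on being acyclic. Then $\Last(\omega)$ has distribution $\mu_G$.
\end{theorem}

To prove this, we sort the transcript into one list per vertex and show that no information is lost. We then sum over everything except the last entries of the lists.

\subsection{Encoding by Exit Lists}

A \emph{table} $L$ assigns to each $v\in V^\circ$ a finite list $L_v$ of edges with tail $v$, with repetitions allowed. The \emph{excess} of $v$ is
\[
\ex(v)=|L_v|-\#\{\text{entries of the table with head }v\}.
\]
If the entries of a table are exactly the edges of some excursions, then
\begin{equation}\label{eq:excess}
\ex(v)=\#\{\text{excursions starting at }v\}-\#\{\text{excursions ending at }v\}.
\end{equation}
To \emph{read from $v$}, remove the first entry of $L_v$ and move to its head. Repeat at the new vertex until a move lands in $S$.

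\begin{proposition}\label{prop:read}
Suppose that $\ex(v)>0$ and that all excesses on $U$ are nonnegative. Then reading from $v$ never meets an empty list, and so removes an excursion from $v$. This lowers $\ex(v)$ by one, raises the excess of the endpoint by one (unless it is $r$), and changes no other excess.
\end{proposition}

\begin{proof}
Removing an entry $(x,y)$ transfers one unit of excess from $x$ to $y$. So whenever an entry is needed, the current vertex has positive excess and hence a nonempty list. The reading ends because the table is finite.
\end{proof}

Call a table \emph{valid} if
\begin{enumerate}
\item[(i)] $|L_a|=1$ for all $a\in S\setminus\{r\}$, and $\ex(u)=1$ for all $u\in U$; and
\item[(ii)] the last entries of the lists form an arborescence.
\end{enumerate}
The \emph{table of} an acyclic family lists, for each $v$, the edges with tail $v$ in transcript order.

\begin{lemma}\label{lem:encode}
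Taking the table of a family is a bijection from acyclic families to valid tables.
\end{lemma}

\begin{proof}
The table of an acyclic family satisfies (i), by \eqref{eq:excess} and because only the first edge of an excursion can have its tail in $S$. For (ii), note that every edge of the transcript with head $x\ne r$ is followed by an edge with tail $x$. If $x\in U$, this is the next edge. If $x\in S$, it is the first edge of $\omega_x$, which comes later because heights increase along the skeleton. Thus positions in the transcript increase along any path of last entries, and there is no cycle.

We decode a valid table in rounds $0,1,2,\dots$. In each round, take the vertices that have positive excess at its start, and read once from each, in the fixed order. Stop when there are none. The vertices of $U$ are all read in round $0$ and then have excess zero, so Proposition~\ref{prop:read} always applies.

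\emph{Decoding recovers an acyclic family from its table.} Suppose that just the excursions from vertices of height at least $k$ remain at the start of round $k$. By \eqref{eq:excess}, the vertices of positive excess are those of height $k$. Their excursions come next in the transcript, so these are what the round reads. The claim follows by induction.

\emph{Decoding empties every valid table.} The sum of all excesses is the number of entries with head $r$. When decoding stops, no excess is positive, so every excess is zero and no remaining entry has head $r$. The head of each remaining entry therefore has a nonempty list. If any list were nonempty, following last entries from it would lead to a cycle. Reading removes entries from the front, so these are the original last entries, contradicting (ii).

\emph{Every valid table is the table of an acyclic family.} Since decoding empties the table, it also reads from each vertex of $S\setminus\{r\}$ exactly once. It thus splits the entries into a family $\omega$. By \eqref{eq:excess}, a vertex $v$ is read in round $0$ if no excursion ends at $v$, and otherwise in the round after the last such excursion is read. Hence $\omega$ is acyclic, and the round of $v$ equals its height. The entries were therefore removed in transcript order, so the table we began with is the table of $\omega$.
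\end{proof}

\subsection{Summing over the Earlier Exits}

For $d\in\mathbb Z_{\ge0}^U$, let $\mathcal M(d)$ be the set of tables whose lists on $S\setminus\{r\}$ are empty and that have $\ex(u)=d_u$ for all $u\in U$. Put $Z(d)=\sum_{M\in\mathcal M(d)}p(M)$, a sum of nonnegative terms.

\begin{lemma}\label{lem:constant}
$Z(d)=Z(0)$ for every $d$.
\end{lemma}

\begin{proof}
Suppose $d_u>0$. By Proposition~\ref{prop:read}, reading from $u$ splits a table in $\mathcal M(d)$ into an excursion from $u$ and a table in $\mathcal M(d-\mathbf 1_u)$. Every such pair arises exactly once: the inverse puts the edges of the excursion, in order, at the fronts of the lists. The excursions from $u$ have total probability one, so $Z(d)=Z(d-\mathbf 1_u)$. Now induct on $\sum_ud_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix an arborescence $T$, and let $d_u$ be the in-degree of $u\in U$ in $T$. Deleting the last entry of each list is a bijection from the valid tables with last entries $T$ onto $\mathcal M(d)$, since it changes the excess of $u$ from $1$ to $1-1+d_u$. By Lemmas~\ref{lem:encode} and~\ref{lem:constant}, a family of independent random excursions satisfies
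\[
\Pr[\omega\text{ is acyclic and }\Last(\omega)=T]=p(T)\,Z(d)=p(T)\,Z(0).
\]
The factor $Z(0)$ does not depend on $T$. It is at least $1$ because of the empty table, and it is finite because the left side is a probability.
\end{proof}

\section{Vertex Elimination}\label{sec:eliminate}

We now choose a large set $U$ for which excursions are short. The construction is the random-mate step of parallel tree contraction \cite{MR85}, derandomized by pairwise independence \cite{Lub86}.

\begin{lemma}\label{lem:choose}
Given a rooted graph with $n\ge2$ vertices and $\poly(N)$ bits, one can find in time $O(\log^2N)$, with $\poly(N)$ processors, a set $U\subseteq V^\circ$ such that $|U|\ge|V^\circ|/4$ and a step from any $u\in U$ leaves $U$ with probability at least $1/n$.
\end{lemma}

\begin{proof}
Let $f(v)$ be a most likely successor of $v\in V^\circ$, so that $f(v)\neq v$ and $P(v,f(v))\ge1/n$. Identify the vertices with distinct nonzero vectors of $\mathbb F_2^k$, where $2^k\le2n$. For $z\in\mathbb F_2^k$, let
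\[
U_z=\{v\in V^\circ:\langle z,v\rangle=1\text{ and }\langle z,f(v)\rangle=0\}.
\]
If $v\in U_z$, then $f(v)\notin U_z$. The vectors $v$ and $f(v)$ are linearly independent, so each $v\in V^\circ$ lies in $U_z$ for exactly a quarter of all $z$. Compute all the sets in parallel and take the largest.
\end{proof}

Excursions through this set stay short even when we condition on a very unlikely endpoint.

\begin{lemma}\label{lem:short}
Let $U$ be as in Lemma~\ref{lem:choose}. Each of the following is the trajectory of a Markov chain that changes state in every step and stops, from any state, within $n^2$ steps in expectation:
\begin{enumerate}
\item[(a)] a random excursion from $u\in U$;
\item[(b)] a random excursion from $a$ conditioned to end at $b$, for an edge $(a,b)$ of $G_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the random walk stopped at $S$. It takes at most $n$ steps in expectation.

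For (b), use Doob's $h$-transform. Put $h(u)=Q(u,b)$ for $u\in U$, $h(b)=1$, and $h=0$ on the rest of $S$. The states are $a$, $b$, and the vertices $u\in U$ with $h(u)>0$. The chain stops at $b$, and otherwise moves according to
\begin{equation}\label{eq:doob}
P'(x,y)=\frac{P(x,y)\,h(y)}{Q(x,b)}.
\end{equation}
Conditioning on the first step shows that the rows sum to one. Along an excursion $\gamma$ from $a$ to $b$, the product of these probabilities telescopes to $p(\gamma)/Q(a,b)$, as required.

Along a closed walk in $U$, the factors of $h$ cancel completely. The expected number of visits to $u\in U$, starting from $u$, is the sum of the probabilities of the closed walks at $u$ inside $U$, including the empty one. It is therefore no larger than for the chain in (a), where it is at most $n$. Starting elsewhere can only lower it. The chain never returns to $a$, so its expected length is at most $1+n|U|\le n^2$.
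\end{proof}

\section{Parallel Sampling}\label{sec:sampling}

\begin{algorithm}[$\texttt{Sample}(G)$, for a rooted graph $G$]\label{alg:sample}
If $V=\{r\}$, return the empty tree. Otherwise:
\begin{enumerate}
\item Choose $U$ by Lemma~\ref{lem:choose}, and let $S=V\setminus U$.
\item Let $T'=\texttt{Sample}(G_S)$.
\item Independently and in parallel, sample a random excursion $\omega_u$ from each $u\in U$, and for each edge $(a,b)\in T'$ a random excursion $\omega_a$ from $a$ conditioned to end at $b$.
\item Return $\Last(\omega)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:sample} has distribution $\mu_G$.
\end{lemma}

\begin{proof}
Consider a family of independent random excursions. No skeleton edge enters $U$, so the family is acyclic exactly when the skeleton restricted to $S$ is an arborescence. This restriction equals a given arborescence $T'$ with probability $\prod_{(a,b)\in T'}Q(a,b)$. Conditioned on acyclicity, it therefore has distribution $\mu_{G_S}$. Given the restriction, the excursions are independent and distributed as in step 3.

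By induction, step 2 samples from $\mu_{G_S}$. So steps 2 and 3 produce a family of independent random excursions conditioned on being acyclic, and Theorem~\ref{thm:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the root is not prescribed, choose it with probability proportional to the determinant in Theorem~\ref{thm:tutte}. This choice, like the final choices among parallel edges, is a one-step instance of Lemma~\ref{lem:simulate}. The root has an arborescence of positive weight, so it is reachable from every vertex. Run Algorithm~\ref{alg:sample}. By Lemma~\ref{lem:correct} the output distribution is exact, and it remains to bound the cost.

\emph{Size of the numbers.} The walk on $G_S$ moves from $a$ to $b\ne a$ with probability $Q(a,b)/(1-Q(a,a))$. It is thus the walk on $G$ with the visits outside $S$ deleted and consecutive repetitions merged. Performing this operation for $S$ and then for a subset of $S$ is the same as performing it for the subset directly. So at the level of the recursion with vertex set $W$, the transition probability from $a$ to $b$ is the probability that the walk on the \emph{input} graph, started at $a$, first meets $W\setminus\{a\}$ at $b$. We compute it from the input by \eqref{eq:Q}, with $W\setminus\{a\}$ in place of $S$, and use these probabilities as the weights at that level. One more application of \eqref{eq:Q} gives that level's matrix $Q$ and the chains \eqref{eq:doob}. By Theorem~\ref{thm:algebra}, this takes time $O(\log^2N)$, and one polynomial in $N$ bounds the bit lengths at all levels.

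\emph{Cost of one level.} Step 1 takes time $O(\log^2N)$. By Lemma~\ref{lem:short}, step 3 consists of at most $n\le N$ parallel instances of Lemma~\ref{lem:simulate}. They need more than $j$ phases with probability at most $N2^{-jN}$, and hence $O(1)$ phases in expectation. After each phase, an excursion need only retain its current vertex and its latest exit from each vertex, so memory stays polynomial. In step 4, compute the heights from the first $n$ powers of the skeleton's adjacency matrix. Each vertex then finds the last excursion in the transcript that leaves it, and takes its latest exit in that excursion. This also takes time $O(\log^2N)$.

\emph{Total cost.} Each level removes at least a quarter of the non-root vertices. There are thus $O(\log N)$ levels, and the expected time is $O(\log^3N)$. The same geometric decrease shows that Lemma~\ref{lem:simulate} is used $O(N)$ times in all. With probability $1-O(N2^{-N})$ every use ends in its first phase, and then the total time is $O(\log^3N)$.
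\end{proof}

\begin{remark}\label{rem:real}
For arbitrary real weights, suppose that the machine has unit-cost arithmetic and comparisons and can draw uniform samples from $[0,1]$. Then the steps in Lemma~\ref{lem:simulate} can be drawn directly, Csanky's algorithm \cite{Csa76} does the linear algebra, and bit lengths play no role. The same proof gives Theorem~\ref{thm:main} with $N=|V|+|E|$, whatever the weights.
\end{remark}

\section{Discussion and Open Problems}

The exponentially long stretches of the random walk disappear in one place: each Schur complement drops its loops, which no arborescence can use. In a loopless graph every non-root vertex has a likely successor other than itself, and this is all that Lemma~\ref{lem:choose} needs.

We have not tried to economize on processors, and exact Schur complements are dense. Sparse approximations to them underlie fast solvers for directed Laplacians \cite{PS22}.

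\begin{question}
Can Theorem~\ref{thm:lift} be combined with sparsification to sample arborescences approximately in polylogarithmic time and nearly linear work?
\end{question}

\end{document}
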